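\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SBr}{SBr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\charak}{char}

\begin{document}

\title[Noncrossed product bounds for matrix algebras]{Noncrossed product bounds for matrix algebras over Henselian fields}
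\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a Henselian valued field with global residue field. Hanke, Neftin and Sonn proved that, in each fiber of Witt's decomposition of the Brauer group, bounds on the index separate crossed from noncrossed product division algebras.

We extend their theorem to the matrix algebras $\Mat_t(D)$, that is, to Galois splitting fields of arbitrary degree, and refine it according to the exponent. The separation is exact for $t=1$ and in prime power degree. In general it is exact up to an explicit gap, which cannot be removed for any $t>1$.

We determine precisely which of the bounds are finite. Every fiber of the tame Brauer group turns out to have an explicit invariant $\delta$ such that $\Mat_t(D)$ is a crossed product throughout the fiber if $\delta\mid t$, while infinitely many $D$ in the fiber admit no other $t$.
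\end{abstract}

\maketitle

\section{Introduction}

A central simple $F$-algebra of degree $N$ is a \emph{crossed product} if it contains a Galois field extension of $F$ of degree $N$. Amitsur \cite{Am} found the first division algebras without this property, and Brussel \cite{Br1} showed that they occur already over $\Q((x))$.

The matrix algebra $\Mat_t(D)$ over a division algebra $D$ is a crossed product exactly when $D$ has a Galois splitting field of degree $t\cdot\ind D$. Such $t$ always exist, and they measure how far $D$ is from being a crossed product. For generic division algebras, lower bounds on $t$ are due to Tignol and Amitsur \cite{TA} and to Reichstein and Youssin \cite{RY}. The related problem of embedding a division algebra in a crossed product was studied by Brussel \cite{Br2}.

Let $F$ be Henselian, with value group $\Gamma$ and with a global field $K$ as residue field. Let $\Delta$ be the divisible hull of $\Gamma$. The inertially split part of the Brauer group has Witt's decomposition
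\[\SBr(F)\cong\Br(K)\oplus\Hom(G_K,\Delta/\Gamma).\]
Fix $\chi\in\Hom(G_K,\Delta/\Gamma)$, let $M=K(\chi)$ be the fixed field of its kernel, and put $|\chi|=[M:K]$. The coset $\Br(K)+\chi$ is the \emph{fiber} over $\chi$. The division algebra in the class $\alpha+\chi$ has index $|\chi|\ind\alpha^M$, and its residue algebra has center $M$ and class $\alpha^M$ \cite[Theorem 5.15]{JW}.

For cyclic $M/K$, Hanke and Sonn \cite{HS} found bounds $b_p$, one for each prime $p$, with the following property. All division algebras of index $m|\chi|$ in the fiber are crossed products if $v_p(m)\le b_p$ for every $p$, and otherwise infinitely many are not. Hanke, Neftin and Sonn \cite[Theorems 1.1 and 1.2]{HNS} proved that such bounds exist for every $\chi$, and that $b_p$ is finite if $p\ne\charak K$ and $\Gal(M/K)$ has a noncyclic Sylow $p$-subgroup. Hanke, Neftin and Wadsworth \cite{HNW} then located noncrossed products among all tame division algebras. All of these results concern $t=1$.

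In this paper we allow every $t$, and we also keep track of the exponent. Say that $\alpha\in\Br(K)$, and the division algebra $D$ in $\alpha+\chi$, have \emph{type} $(m,k)$ if
\[\ind\alpha^M=m\qquad\text{and}\qquad km\,\alpha=0.\]
If $\exp\chi\mid km$, this says that $D$ has index $m|\chi|$ and exponent dividing $km$. For $k=|\chi|$ the second condition follows from the first.

Let $p^{e_p}$ be the exponent of the Sylow $p$-subgroup of $\Gal(M/K)$. For $p\neq\charak K$, let $p^{s_p}$ be the number of $p$-power roots of unity in $M(\mu_p)$ if $p$ is odd, and twice the number of those in $M(\mu_4)$ if $p=2$.

\begin{thm}\label{thm:main}
For all positive integers $k,t$ there are bounds $b_p=b_p(\chi,k,t)\in\{0,1,\dots,\infty\}$ such that the following holds for every $m$.
\begin{enumerate}
\item[(a)] If $v_p(m)\le b_p$ for all $p$, then $\Mat_t(D)$ is a crossed product for every $D$ of type $(m,k)$.
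\item[(b)] Assume that $t=1$ or that $tm|\chi|$ is a prime power. If $v_p(m)>b_p$ for some $p$, then there are infinitely many $D$ of type $(m,k)$ for which $\Mat_t(D)$ is not a crossed product.
\item[(c)] If $v_p(m)>b_p+2s_p+6e_p$ for some $p\ne\charak K$, then the conclusion of \textup{(b)} holds with no assumption on $t$ or $tm|\chi|$.
\end{enumerate}
\end{thm}

The case $t=1$, $k=|\chi|$ is \cite[Theorem 1.1]{HNS}. One would like (b) to hold without its assumption, but this is false for every $t>1$, whatever bounds are chosen (Proposition \ref{prop:gap}). So a gap as in (c) is unavoidable.

We next decide which bounds are finite. If the Sylow $p$-subgroup of $\Gal(M/K)$ is cyclic, let $h_p(\chi)$ be the \emph{height} of a faithful character of it. This is the supremum of all $h$ for which the character is divisible by $p^h$ in $\Hom(G_K,\Q/\Z)$. If the Sylow subgroup is not cyclic, put $h_p(\chi)=0$. The number $h_p(t\chi)$ is a nondecreasing function of $v_p(t)$, and it is infinite for $v_p(t)\ge e_p$. Define
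\[\delta=\min\{t\geq1 : h_p(t\chi)=\infty\text{ for all }p\ne\charak K\}.\]
This divisor of $\exp\chi$ depends only on $M/K$.

\begin{thm}\label{thm:finite}
The bound $b_p(\chi,k,t)$ is infinite if and only if $v_p(t)\ge v_p(\gcd(k,\delta))$. If it is finite, then
\[h_p(t\chi)-v_p(t)\le b_p\le h_p(t\chi)+2s_p+6e_p.\]
\end{thm}

The invariant $\delta$ also governs the tame Brauer group, which is all of $\Br(F)$ when $K$ is a number field. The tame division algebras in a coset of $\Br(K)$ have residue algebras with a common center $M$, abelian over $K$, so $\delta$ is defined for each coset.

\begin{thm}\label{thm:tame}
Let $\fC$ be a coset of $\Br(K)$ in the tame Brauer group of $F$. If $\delta\mid t$, then $\Mat_t(D)$ is a crossed product for every division algebra $D$ in $\fC$. For infinitely many $D$ in $\fC$, the algebra $\Mat_t(D)$ is a crossed product only if $\delta\mid t$.
\end{thm}

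For these $D$, the degrees of the Galois splitting fields are thus exactly the multiples of $\delta\cdot\ind D$. In the main cases the upper estimate of Theorem \ref{thm:finite} can be sharpened.

\begin{thm}\label{thm:est}
Suppose that $b_p=b_p(\chi,k,t)$ is finite. Put $c=v_p(t)$, and let $B$ be the Sylow $p$-subgroup of $\Gal(M/K)$.
\begin{enumerate}
\item[(i)] If $B$ is cyclic and $|B|$ divides $k$, then $b_p\le h_p(t\chi)+s_p+c$. If moreover $\mu_p\not\subset M$, then $b_p\le h_p(t\chi)$.
\item[(ii)] If $p$ is odd and $p^cB$ has rank $r\ge2$, then $b_p\le 2s_p+3c+\frac{c}{r-1}$. If moreover $\mu_p\not\subset M$, then $b_p\le\frac{c}{r-1}$.
\end{enumerate}
\end{thm}

For $c=0$ and odd $p$ one recovers the value of $b_p$ in \cite{HS} as an upper bound, and the estimates $b_p\le2s_p$ and $b_p=0$ of \cite{HNS}. In Section \ref{sec:ex} we compute the bounds in several families. These show that, for odd $p$ and every $c$, both estimates in (i) and the second estimate in (ii) are optimal. We do not obtain a closed formula for $b_p$ in general, and we do not claim that the remaining constants are optimal.

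\section{Existence of bounds}

\subsection{Setup}
We write $\wh G=\Hom(G,\Q/\Z)$, and we use additive notation for characters and for $\Gal(M/K)$. The order of an element $g$ is $|g|$. The norm of a finite prime $\pp$ of $K$ is $N\pp$, and $[L:M]_\pp$ is a local degree. As in \cite{HS,HNS}, a \emph{cover} is a finite Galois extension $L/K$ containing $M$, and its \emph{degree} is $[L:M]$.

We freely use the description of the Brauer group of a global field by Hasse invariants, Chebotarev's theorem, and two further standard facts.

\begin{enumerate}
\item[(GW)] \emph{The weak Grunwald--Wang theorem} \cite[Ch.~X]{AT}. At finitely many primes prescribe divisors of $p^N$, at most $2$ at real primes and $1$ at complex primes. Then some $\xi\in\wh{G_K}$ with $p^N\xi=0$ has these local orders.
\item[(T)] \emph{Tame ramification.} Let $q=N\pp\equiv1\pmod p$. A Sylow pro-$p$ subgroup of $G_{K_\pp}$, and likewise the maximal pro-$p$ quotient, has the presentation $\gen{\sigma,\tau\mid\sigma\tau\sigma^{-1}=\tau^q}$. Here $\tau$ generates inertia and $\sigma$ lifts the $p$-part of Frobenius. A tame Galois extension of $K_\pp$ is abelian if and only if its ramification index divides $N\pp-1$.
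\end{enumerate}

By (GW), every $\alpha\in\Br(K)$ is split by a cyclic extension of degree dividing its exponent. Also, a cover of degree $d$ lies in a cover of degree $dd'$ for any $d'$: compose it with a cyclic extension of degree $d'$ which has local degree $d'$ at a prime that splits completely in the cover.

\subsection{Galois covers}
For $t=1$ the following criterion is due to Brussel \cite{Br1}, Hanke \cite{Ha2}, and Hanke, Neftin and Wadsworth \cite{HNW}, in increasing generality.

\begin{prop}\label{prop:crit}
Let $D$ be a tame central division algebra over $F$, with residue algebra $\ov D$ of degree $m$ over its center $M$. Then $\Mat_t(D)$ is a crossed product if and only if $\ov D$ is split by a cover of degree dividing $tm$.
\end{prop}

\begin{proof}
The algebra $D$ has a subfield $T$, tame and Galois over $F$ with residue field $M$, whose centralizer $C$ is inertial over $T$ with $\ov C=\ov D$. This is the tame lift of the graded field in \cite[Lemma 2.4 and \S2.6]{HNW}. For inertially split $D$ it is the unramified lift of $M$. In particular $\deg D=m[T:F]$.

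A splitting cover of degree dividing $tm$ can be enlarged to one of degree $tm$. The compositum of its unramified lift with $T$ is then a Galois splitting field of $D$ of degree $t\deg D$.

Conversely, let $E/F$ be a Galois splitting field of degree $t\deg D$. Let $T'$ be the maximal unramified subextension of $ET/T$. It is Galois over $F$, and its residue field $L$ is a cover. Write $C\otimes_TT'=\Mat_u(C')$, where $C'$ is an inertial division algebra of residue class $\ov D^L$. The field $ET$ splits $C'$, so its residue field splits $\ov D^L$. That residue field is purely inseparable over $L$. Hence $\deg C'$ is $1$ or a power of $\charak K$.

Put $E'=E\cap T'$, so that $T'=E'T$. We claim that
\begin{equation}\label{eq:index}
\ind(D\otimes_FE')=[T':E']\deg C'.
\end{equation}
Granting this, $[T':F]\deg C'$ divides $[E:F]=tm[T:F]$, since $E$ splits $D\otimes_FE'$. Thus $[L:M]\deg C'$ divides $tm$. Lemma \ref{lem:covers}(i) below, applied to $L/K$, now gives the required cover.

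To prove \eqref{eq:index}, let $H=\Gal(T'/E')\cong\Gal(T/T\cap E')$. For $g\in H$ choose $x_g\in D^\times$ inducing $g$ on $T$. The homomorphism $g\mapsto v(x_g)+\Gamma_T$ is injective. Indeed, if $v(x_g)\in\Gamma_T$, we can multiply $x_g$ by an element of $C$ to make it a unit with residue $1$. Then $g(y)/y$ has residue $1$ for all $y\in T^\times$, and $g=1$ by tameness.

The algebra $D\otimes_FE'$ is Brauer equivalent to
\[\cA=C_D(T\cap E')\otimes_{T\cap E'}E'=\bigoplus_{g\in H}(C\otimes_TT')\,x_g.\]
Each $x_g$ normalizes the Azumaya order $\cO=\cO_C\otimes_{\cO_T}\cO_{T'}\cong\Mat_u(\cO_{C'})$, and the primitive idempotents of $\cO$ are conjugate under $\cO^\times$. Fix such an idempotent $\epsilon$, and choose $y_g\in\cO^\times x_g$ commuting with it. Then $\epsilon\cA\epsilon=\bigoplus_gC'y_g$.

Give $zy_g$, for $0\neq z\in C'$, the value $v(z)+v(x_g)$. This is additive on products, because $y_gy_h\in\cO^\times\,(x_gx_hx_{gh}^{-1})\,y_{gh}$ and $C^\times=\cO_C^\times T^\times$. The nonzero terms of an element of $\epsilon\cA\epsilon$ have distinct values, since $\Gamma_{C'}=\Gamma_T$. In a product of two nonzero elements, the product of the lowest terms therefore cannot cancel. So $\epsilon\cA\epsilon$ is a division algebra. Its degree is $|H|\deg C'$, which proves \eqref{eq:index}.
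\end{proof}

\subsection{Covers with prescribed local degrees}
Part (i) of the next lemma is in \cite[\S2]{HNS}. The adjustment of $\lambda$ in part (ii) is taken from \cite[Proposition 2]{Ha1}, where it is credited to Sonn.

\begin{lem}\label{lem:covers}
Let $\beta\in\Br(M)$ have index $p^n$.
\begin{enumerate}
\item[(i)] If $p=\charak K$, then $\beta$ is split by a cover of degree dividing $p^n$. Here $M/K$ may be any finite Galois extension.
\item[(ii)] If $n+c\le h_p(p^c\chi)$, then $\beta$ is split by a cover of degree dividing $p^{n+c}$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume $n>0$, and let $S$ be the set of primes of $K$ below the support of $\beta$. We need a cover whose local degree over $M$ is divisible by $p^n$ at the finite primes of $S$, and which is complex at the real primes of $S$ if $p=2$.

(i) Each $K_\pp$ has infinitely many Artin--Schreier extensions. By weak approximation, some cyclic extension of $K$ of degree $p$ has a completion not contained in $M_\pp$ at every $\pp\in S$. By Witt's theory it lies in a cyclic extension of degree $p^n$. The compositum of the latter with $M$ has the required local degrees.

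(ii) Put $N=n+c$. Let $\psi$ be a character of the Sylow $p$-subgroup $B$ of $\Gal(M/K)$ with kernel $B[p^c]$. By hypothesis, $\psi=p^N\lambda$ for some $\lambda\in\wh{G_K}$ of $p$-power order.

We may assume that $\lambda$ has local order at least $p^N$ at the finite primes of $S$, and is nonzero at the real ones if $p=2$. To achieve this, add to $\lambda$ a character from (GW) which vanishes at the primes of $S$ where the condition holds, and has order $p^N$ (or $2$, at real primes) where it fails.

The cover $L=MK(\lambda)$ has degree dividing $p^N$. At a finite $\pp\in S$, the extension $K_\pp(\lambda)/K_\pp(\psi)$ is cyclic of degree $p^N$. Its intersection with $M_\pp$ has degree at most $p^c$ over $K_\pp(\psi)$, because $B[p^c]$ is killed by $p^c$. Hence $p^n$ divides $[L:M]_\pp$.
\end{proof}

\subsection{The bounds}
Fix $k$ and $t$. For a prime $p$ put $c=v_p(t)$, and consider the statement
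\begin{equation}\tag{A$_i$}
\text{\parbox{10.5cm}{Every $\alpha\in\Br(K)$ of $p$-power order and of type $(p^i,k)$ is split by a cover of degree dividing $p^{i+c}$.}}
\end{equation}
The statement (A$_0$) is trivially true. Define $b_p$ to be the largest $n$ such that (A$_0$), \dots, (A$_n$) all hold, and put $b_p=\infty$ if there is no largest $n$. By Lemma \ref{lem:covers} and (GW),
\begin{equation}\label{eq:lower}
b_p\ge h_p(t\chi)-c,\quad\text{and}\quad b_p=\infty\ \text{ if $p=\charak K$ or $c\ge v_p(k)$}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
If $\alpha$ has type $(m,k)$, its $p$-primary component has type $(p^{v_p(m)},k)$. It is therefore split by a cover of degree dividing the $p$-part of $tm$. Take the compositum of these covers and apply Proposition \ref{prop:crit}.
\end{proof}

\subsection{Raising the index}
In the case $t=1$ of the next proof, the auxiliary primes that force an abelian kernel and invariant subgroups follow \cite{HS} and \cite[\S2]{HNS}.

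\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Put $n=v_p(m)$ and $i=b_p+1\le n$. Note that $p\neq\charak K$, and that $t=p^c$ under either assumption. Let $\alpha$ be a counterexample to (A$_i$), let $S$ be the set of finite primes in its support, and put $d=m/p^i$.

\emph{Step 1: a class $\beta$ of type $(m,k)$.}
For $\pp\in S$ choose $x_\pp\in\Q/\Z$ with $dx_\pp=\inv_\pp\alpha$, and put $x=\sum x_\pp$. Then $dx$ is $0$ or $\frac12$, and it can be $\frac12$ only if $p=2$. Hence $mx=0$.

Let $m_0$ be the largest divisor of $m$ prime to $\charak K$, and let $B'$ be the prime-to-$p$ part of $\Gal(M/K)$. Give $\beta$ the invariants $x_\pp$ on $S$, and the following invariants at distinct further finite primes that do not divide $m_0$ and are unramified in $M$:
\begin{enumerate}
\item $-x$ at a prime that splits completely in $M$;
\item $\pm1/m$ at two primes that split completely in $M(\mu_{m_0})$;
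\item for each $g\in(p-1)B'$, the invariants $\pm1/p^n$ at two primes with Frobenius $g$ and norm $\equiv1\pmod{p^n}$.
\end{enumerate}
The primes in (3) exist. Indeed, an element of $B'$ lifts to an element of $\Gal(M(\mu_{p^n})/K)$ of order prime to $p$, and $p-1$ times this lift fixes $\mu_{p^n}$.

The class $\beta$ has type $(m,k)$, and there are infinitely many choices for it. By Proposition \ref{prop:crit}, it suffices to derive a contradiction from a cover $L'$ of degree $tm$ that splits $\beta$.

\emph{Step 2: a subcover.}
We claim that $L'$ contains a cover $L$ of degree $p^{i+c}$ such that $\Gal(L/M)$ has a subgroup of order $p$ that is normal in $\Gal(L/K)$. This is clear if $\Gal(L'/K)$ is a $p$-group, so let $t=1$.

The group $\Gal(L'/M)$ is the decomposition group of a prime in (2). Its wild inertia subgroup has order prime to $p$, and the quotient is abelian by (T). Hence it has a normal Hall $p'$-subgroup. The fixed field $L''$ of this subgroup is a cover of degree $p^n$ with $A=\Gal(L''/M)$ abelian, and it splits the $p$-primary component of $\beta$.

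At a prime in (3), the decomposition group in $L''/K$ therefore contains $A$ and a lift of $g$. It is abelian by (T). So $\Gal(M/K)$ acts on $A$ through the product of a $p$-group and an abelian group killed by $p-1$. All irreducible $\F_p$-representations of this product have dimension one. Thus $A$ has a chain of invariant subgroups with factors of order $p$, and the claim follows.

\emph{Step 3: the contradiction.}
Since $[L':L]=d$, the field $L$ splits $d\beta$. Hence it splits $\alpha$ at every finite prime. For odd $p$ this contradicts the choice of $\alpha$.

Let $p=2$. Let $\rho\colon G_K\to\Gal(L/K)$ be the projection, and let $Z\subseteq\Gal(L/M)$ be a central subgroup of $\Gal(L/K)$ of order $2$. By (GW) there is a homomorphism $\varepsilon\colon G_K\to Z$ that is trivial at $S$, and is nontrivial at a real prime exactly when $\rho$ is trivial there. Then $\rho\varepsilon$ cuts out a totally imaginary cover of degree dividing $2^{i+c}$ with the same completions as $L$ at $S$. (If $K$ has no real primes, take $\varepsilon=1$.) This cover splits $\alpha$, again a contradiction.
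\end{proof}

\section{Finiteness of bounds}

\subsection{Test primes}
Fix $p\ne\charak K$ and integers $n,j\ge0$. Write $s=s_p$ and $e=e_p$, and let $B$ be the Sylow $p$-subgroup of $\Gal(M/K)$.

As in \cite{Br1,HS,HNS}, we constrain a cover by means of primes with prescribed Frobenius and norm. In those papers the kernel $\Gal(L/M)$ is itself a decomposition group. For $t>1$ decomposition groups only give subgroups of bounded index, and we pass from them to the whole group by the transfer.

Regard $\Omega=\Gal(M(\mu_{p^\infty})/K)$ as a subgroup of $\Gal(M/K)\times\Z_p^\times$, and put
\[B_0=\{g\in B:(g,1)\in\Omega\}.\]
For $g\in B$ let $f=f_g$ be the order of $g$ modulo $B_0$. Let $P_g$ be the set of finite primes, unramified in $M$ and with Frobenius $g$, whose norm $q$ satisfies
\begin{equation}\label{eq:norm}
q\equiv1\pmod p,\qquad v_p(q^{fp^i}-1)\le s+i\quad\text{for all }i\ge0.
\end{equation}
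For $g\in B_0$ let $Q_g$ be the set of finite primes, unramified in $M$ and with Frobenius $g$, whose norm is $\equiv1\pmod{p^{n+e}}$. Each $Q_g$ is infinite by the definition of $B_0$.

\begin{lem}
Each $P_g$ is infinite.
\end{lem}

\begin{proof}
It suffices to find $(g,q)\in\Omega$ with $q\equiv1\pmod p$ and $v_p(2p)\le v_p(q^f-1)\le s$. Indeed, these are open conditions and they imply \eqref{eq:norm}.

Put $s'=s$ for odd $p$, and $s'=s-1$ for $p=2$. Then $\Omega$ contains $\{0\}\times(1+p^{s'}\Z_p)$. If $f=1$, take $q=1+p^{s'}$.

If $f>1$, take any $(g,q)$ in the Sylow pro-$p$ subgroup of $\Omega$, and put $y=q^{f/p}$. Since $(f/p)g\notin B_0$, we have $y\not\equiv1\pmod{p^{s'}}$. For odd $p$ this gives $v_p(q^f-1)\le s$. For $p=2$ it gives $3\le v_2(q^f-1)\le s$, unless $y\equiv-1\pmod{2^s}$. In that case $y$ is not a square, so $f=2$, and we replace $q$ by $q(1+2^{s-1})$.
\end{proof}

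Choose distinct \emph{test primes} $\pp_g\in P_g$ for $g\in B$, and $\qq_g\in Q_g$ for $g\in B_0$. Call a cover $L$ \emph{$p$-large} if $[L:K]_\pp$ is divisible by $p^n\min(p^j,|g|)$ at each test prime $\pp$ with Frobenius $g$.

\begin{lem}\label{lem:classes}
Given $m$ and $k$, there are infinitely many $\alpha$ of type $(m,k)$ with the following property. For each $p\mid m$ with $p\ne\charak K$, and for suitable test primes with $n=v_p(m)$ and $j=v_p(k)$, every cover that splits $\alpha$ at the test primes is $p$-large. The support of $\alpha$ can be chosen to avoid any given finite set.
\end{lem}

\begin{proof}
Choose disjoint sets of test primes for the different $p$. At a test prime with Frobenius $g$, put the invariant $1/(p^n\min(p^j,|g|))$, and put its negative at a new prime with the same Frobenius. Finally put $\pm1/m$ at two new primes that split completely in $M$.
\end{proof}

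\subsection{Decomposition groups}
Let $L$ be a $p$-large cover with $v_p([L:M])=n+c$, where $c<\min(j,e)$. Let $G$ be a Sylow $p$-subgroup of $\Gal(L/K)$. We have an extension
\begin{equation}\label{eq:ext}
1\to A\to G\xrightarrow{\ \pi\ }B\to1,\qquad|A|=p^{n+c}.
\end{equation}
For $g\in B$ put $G_g=\pi^{-1}\gen g$ and $d_g=c+\max(0,v_p(|g|)-j)$. Note that $d_g<e$, and that $d_g=c$ if $|g|\le p^{c+1}$.

\begin{lem}\label{lem:local}
For each $g\in B$ there are $\sigma_g\in\pi^{-1}(g)$ and $\tau_g\in A$ such that $\sigma_g$ normalizes $\gen{\tau_g}$ and
\[[G_g:\gen{\sigma_g,\tau_g}]\le p^{d_g},\qquad|\tau_g|\le p^{s+d_g}.\]
\end{lem}

\begin{proof}
A Sylow $p$-subgroup of a decomposition group at $\pp_g$ can be conjugated into $G$. By (T) it has generators $\sigma\in\pi^{-1}(g)$ and $\tau\in A$ with $\sigma\tau\sigma^{-1}=\tau^q$, where $q=N\pp_g$. Since $L$ is $p$-large, its index in $G_g$ is at most $p^{d_g}$.

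In the same way $\qq_{fg}$ gives a subgroup $H$ of index at most $p^{d_g}$ in $G_{fg}$. This subgroup is abelian, because $|A|$ divides $N\qq_{fg}-1$.

The group $J=\gen{\sigma^f,\tau}$ lies in $G_{fg}$, so $[J:J\cap H]\le p^{d_g}$. Hence $H$ contains $\tau^{p^u}$ and an element of $\sigma^{fp^i}\gen\tau$, for some $u,i$ with $u+i\le d_g$. These two elements commute, so $|\tau|$ divides $p^u(q^{fp^i}-1)$. Now apply \eqref{eq:norm}.
\end{proof}

The following group theoretic statement is proved in \S\ref{sec:groups}.

\begin{prop}\label{prop:group}
Let \eqref{eq:ext} be an extension of finite $p$-groups, with $B$ abelian of exponent $p^e>p^c$. For each $g\in B$ let $\sigma_g\in\pi^{-1}(g)$ and $\tau_g\in A$ be given, such that $\sigma_g$ normalizes $\gen{\tau_g}$ and $|\tau_g|\le p^a$. Assume that $H_g=\gen{\sigma_g,\tau_g}$ has index at most $p^d$ in $G_g$, and index at most $p^c$ if $|g|=p^{c+1}$.
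\begin{enumerate}
\item[(i)] If $l=n-2a-c-d-e>c$, then $p^cB$ is cyclic, and a character of $B$ with kernel $B[p^c]$ is divisible by $p^l$ in $\wh G$.
\item[(ii)] If $B$ is cyclic, $d=c$ and $n\ge a$, then such a character is divisible by $p^{n-a}$ in $\wh G$.
\item[(iii)] If $p$ is odd and $B\cong(\Z/p^{c+1})^r$ with $r\ge2$, then $n\le2a+c+\frac c{r-1}$. If moreover $a=0$, then $n\le\frac c{r-1}$.
\end{enumerate}
\end{prop}

Divisibility in $\wh G$ bounds heights from below. The fixed field of $G$ has degree prime to $p$ over $K$, so corestriction gives:
\begin{equation}\label{eq:descent}
\text{if $\psi\in\wh B$ is divisible by $p^l$ in $\wh G$, then it is so in $\wh{G_K}$.}
\end{equation}

\begin{cor}\label{cor:obstruction}
If there is a $p$-large cover $L$ with $v_p([L:M])=n+c$ and $c<\min(j,e)$, then
\[n\le\max(h_p(p^c\chi),c)+2s+5e.\]
\end{cor}

\begin{proof}
By Lemma \ref{lem:local}, Proposition \ref{prop:group} applies with $d=e-1$ and $a=s+d$. Then $l\ge n-2s-5e$. By part (i) and \eqref{eq:descent}, either $l\le c$ or $l\le h_p(p^c\chi)$.
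\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorems \ref{thm:finite} and \ref{thm:main}(c)]
Put $c=v_p(t)$, $j=v_p(k)$ and $h=h_p(t\chi)$. If $c\ge\min(j,v_p(\delta))$, then $b_p=\infty$ by \eqref{eq:lower}.

Otherwise $p\ne\charak K$, $c<\min(j,e)$ and $h<\infty$. Let
\begin{equation}\label{eq:above}
v_p(m)>\max(h,c)+2s+5e.
\end{equation}
By Corollary \ref{cor:obstruction}, no class from Lemma \ref{lem:classes} is split by a cover of degree $tm$. So for infinitely many $D$ of type $(m,k)$, the algebra $\Mat_t(D)$ is not a crossed product.

Taking for $m$ a power of $p$, and using Theorem \ref{thm:main}(a), we get $b_p\le\max(h,c)+2s+5e$. Together with \eqref{eq:lower} this proves Theorem \ref{thm:finite}. Moreover $b_p\ge\max(h,c)-c$, so $v_p(m)>b_p+2s+6e$ implies \eqref{eq:above}. This proves Theorem \ref{thm:main}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
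Fix $D_0$ in $\fC$. The division algebra in the class $[D_0]+\alpha$ has a residue algebra with center $M$ and class $[\ov{D_0}]+\alpha^M$ \cite[Corollary 6.8]{JW}. Lemma \ref{lem:covers}, Lemma \ref{lem:classes} and Corollary \ref{cor:obstruction} involve only $M/K$. We use them with $\chi$ the projection $G_K\to\Gal(M/K)$.

Let $\delta\mid t$. Apply Lemma \ref{lem:covers} with $c=v_p(\delta)$ to each primary component of $\ov D$. The compositum of the resulting covers splits $\ov D$ and has degree dividing $t\deg\ov D$. So $\Mat_t(D)$ is a crossed product by Proposition \ref{prop:crit}.

For the converse, choose a multiple $m$ of $\deg\ov{D_0}$ such that
\[v_p(m)>h_p\bigl(p^{v_p(\delta)-1}\chi\bigr)+2s_p+6e_p\qquad\text{for all }p\mid\delta.\]
Take $\alpha$ from Lemma \ref{lem:classes} with $k=|\chi|$, with support avoiding the primes below the support of $\ov{D_0}$. Then $[\ov{D_0}]+\alpha^M$ has index $m$, and any cover splitting it is $p$-large for all $p\mid\delta$. If such a cover has degree $tm$, then Corollary \ref{cor:obstruction} forces $v_p(t)\ge v_p(\delta)$ for all $p\mid\delta$. There are infinitely many such $\alpha$.
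\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
Let $n=b_p$, and assume $n>0$. Apply (A$_n$) to a class from Lemma \ref{lem:classes} with $m=p^n$. This gives a $p$-large cover $L$ of degree $p^{n+c}$. By Theorem \ref{thm:finite} we have $c<\min(j,e)$.

In case (i) we have $d_g=c$ for all $g$. Proposition \ref{prop:group}(ii) with $a=s+c$, together with \eqref{eq:descent}, gives $n\le h_p(t\chi)+a$.

In case (ii), replace $B$ by a subgroup isomorphic to $(\Z/p^{c+1})^r$, and $G$ by its preimage. Then apply Proposition \ref{prop:group}(iii) with $a=s+c$.

If $\mu_p\not\subset M$, choose instead test primes $\pp_g$ with Frobenius $g$ and $N\pp_g\not\equiv0,1\pmod p$. Since $[L:M]$ is a power of $p$, their decomposition groups are $p$-groups, so these primes are unramified in $L$. The same arguments then apply with $a=0$.
\end{proof}

\subsection{Group extensions}\label{sec:groups}
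It remains to prove Proposition \ref{prop:group}. Part (iii) rests on the following lemma, in which $G_g=\pi^{-1}\gen g$ as before.

\begin{lem}\label{lem:power}
Let $p$ be odd, and let $\pi\colon G\to B\cong(\Z/p^{c+1})^r$ be an epimorphism of finite $p$-groups with kernel $A$. Let $x\ge1$. Suppose that every $g$ of order $p^{c+1}$ has a preimage $\sigma_g$ such that $[G_g:\gen{\sigma_g}]\le p^c$ and $|\sigma_g^{p^{c+1}}|\ge p^x$. Then $(r-1)x\le c$.
\end{lem}

\begin{proof}
Put $N=\max(|A|,p^{c+1})$. The Hall--Petrescu formula \cite[III.9.4]{Hu} reads
\[y^Nz^N=(yz)^N\prod_{i=2}^Nw_i^{\binom Ni},\qquad w_i\in\gamma_i(G).\]
Since $\gamma_2(G)\subseteq A$, the group $\gamma_i(G)$ has order at most $\max(1,N/p^{i-2})$. As $p$ is odd, $v_p(i)\le i-2$ for $i\geq2$. So $|\gamma_i(G)|$ divides $\binom Ni$, and $y\mapsto y^N$ is an endomorphism of $G$. It kills $A$, and so it induces a homomorphism $\phi\colon B\to G$.

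If $|g|=p^{c+1}$, then $|\sigma_g|\ge p|A|$ and $|\sigma_g|\ge p^{c+2}$. Hence $\phi(g)\ne1$. By the elementary divisor theorem, $B$ has a basis $g_1,\dots,g_r$ such that $\phi(B)$ is the direct product of the groups $\gen{\phi(g_i)}$. All these factors are nontrivial.

Put $U_i=\gen{\sigma_{g_i}^{p^c}}$, a cyclic group containing $\phi(g_i)$. Every $p^c$-th power in the $p$-group $G_{g_i}$ lies in the subgroup $\gen{\sigma_{g_i}}$, which has index at most $p^c$. Since $G_{g_i}$ is normal in $G$, it follows that $U_i$ is normal in $G$.

The subgroups of order $p$ of $U_1,\dots,U_r$ are independent. Hence the $U_i$ commute with each other, and their product is direct. So $A$ contains $U_1^p\times\dots\times U_r^p$. The first factor has index at most $p^c$ in $A$, and each of the others has order at least $p^x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:group}]
We begin with a transfer computation. Assume $n\ge a$, and let $g$ satisfy $[G_g:H_g]=p^u$ with $u\le c$. Let $\chi_g$ be a faithful character of $\gen g$.

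The group $H_g/\gen{\tau_g}$ is cyclic, of order at least $p^{n-a}|g|$. Hence $\chi_g|_{H_g}=p^{n-a}\lambda$ for some $\lambda\in\wh{H_g}$. Corestrict to $G_g$ and multiply by $p^{c-u}$. We obtain
\begin{equation}\label{eq:transfer}
p^c\chi_g=p^{n-a}\nu\qquad\text{for some }\nu\in\wh{G_g}.
\end{equation}
Taking for $g$ a generator of $B$ proves (ii).

For (i) and the first assertion of (iii) we may assume $n>2a+c$. Put $Y=p^a\wh A$. Every element of $Y$ vanishes on all the $\tau_g$. If $|g|=p^{c+1}$, then \eqref{eq:transfer} shows that $\nu(\sigma_g)$ has order $p^{n-a+1}$. So $\eta=p^a\nu|_A\in Y$ satisfies
\begin{equation}\label{eq:big}
\bigl|\eta(\sigma_g^{p^{c+1}})\bigr|=p^{n-2a-c}.
\end{equation}

(i) For $g\in B$ let $Y_g$ consist of the elements of $Y$ that vanish on $\sigma_g^{|g|}$. They vanish on $H_g\cap A=\gen{\sigma_g^{|g|},\tau_g}$, and hence
\[|Y_g|\le[A:H_g\cap A]=[G_g:H_g].\]
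Since $\sigma_g$ commutes with its powers, $g\eta-\eta\in Y_g$ for all $\eta\in Y$. Therefore $p^dY$ consists of $B$-invariant characters.

An invariant character of $A$ extends to $G$ if and only if its transgression vanishes in $H^2(B,\Q/\Z)\cong\Hom(\wedge^2B,\Q/\Z)$. This group is killed by $p^e$. Taking $\eta$ as in \eqref{eq:big}, we conclude that $\eta'=p^{d+e}\eta$ extends to some $\Lambda\in\wh G$. The order of $\eta'$ is $p^{l'}$ with $l'\ge l>c$, and $\psi=p^{l'}\Lambda$ is a character of $B$.

Suppose that $\psi(g)=0$ for some $g$ of order $p^{c+1}$. Then
\[p^{l'-c-1}\eta'(\sigma_g^{p^{c+1}})=p^{l'}\Lambda(\sigma_g)=0.\]
So $Y_g$ contains the element $p^{l'-c-1}\eta'$ of order $p^{c+1}$, although $|Y_g|\le p^c$. This contradiction shows that $\ker\psi\subseteq B[p^c]$. Hence $B/B[p^c]\cong p^cB$ is cyclic, and its characters are multiples of $\psi$. This proves (i).

(iii) Let $R\subseteq A$ be the common kernel of the characters in $Y$. It is normal in $G$ and contains every $\tau_g$. By \eqref{eq:big}, Lemma \ref{lem:power} applies to $G/R$ with $x=n-2a-c$. This gives the first assertion. If $a=0$ and $n\geq1$, the lemma applies to $G$ itself with $x=n$.
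\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The invariant $\delta$ over $\Q$}
Let $K=\Q$, and let $\Q_\infty$ be the cyclotomic $\wh\Z$-extension. By the Kronecker--Weber theorem, the $p$-part of $\wh{G_\Q}$ is a direct sum of finite cyclic groups and of the character group of the cyclotomic $\Z_p$-extension. The characters of infinite height are those in the last summand. Hence
\[\delta=\exp\Gal(M/M\cap\Q_\infty).\]
For instance, let $M$ be the subfield of degree $d$ of $\Q(\mu_\ell)$, for a prime $\ell\equiv1\pmod d$. Then $\delta=d$. By Theorem \ref{thm:tame}, for every $d$ there are division algebras $D$ over $\Q((x))$ such that $\Mat_t(D)$ is a crossed product exactly when $d\mid t$.

\subsection{Exact values}

\begin{ex}
Let $K=\Q$ and $\Gamma=\Z^r$ with $r\ge2$, and let $p$ be odd. Choose distinct primes $\ell_1,\dots,\ell_r\equiv1\pmod{p^{2e}}$, and characters $\chi_i$ of order $p^e$ and conductor $\ell_i$. Put $\chi=(\chi_1,\dots,\chi_r)$. We claim that
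\[b_p(\chi,|\chi|,p^c)=\Bigl\lfloor\frac c{r-1}\Bigr\rfloor\qquad\text{for }0\le c<e.\]

Theorem \ref{thm:est}(ii) gives the upper bound. Conversely, let $(r-1)n\le c$, and write $\chi_i=p^n\lambda_i$ with $\lambda_i$ of $p$-power order. As in Lemma \ref{lem:covers}, we may assume that $\lambda_1$ has local order at least $p^n$ on a given finite set $S$ of finite primes.

The cover $L=\Q(\lambda_1,\dots,\lambda_r)$ has degree dividing $p^{rn}$, which divides $p^{n+c}$. The group $\Gal(L/M)$ is the $p^n$-torsion subgroup of $\Gal(L/\Q)$. Every decomposition group at $S$ contains an element of order $p^n$, so the local degrees of $L/M$ on $S$ are divisible by $p^n$. Hence (A$_n$) holds.
\end{ex}

\begin{prop}
Let $p$ be odd and let $M/K$ be cyclic of degree $p^e$. Assume that some prime ramifies in $M$, and that every such prime is tamely and totally ramified. Let $w$ be the minimum of $v_p(N\pp-1)$ over the ramified primes. For $0\le c<e$ we have
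\[b_p(\chi,p^e,p^c)=\begin{cases}w-e+c&\text{if }\mu_p\not\subset K,\\ w-e+s_p+2c&\text{if }\mu_{p^e}\subset K.\end{cases}\]
In both cases equality holds in Theorem \ref{thm:est}(i).
\end{prop}

\begin{proof}
By (T) we have $w\ge e$ and $h_p(p^c\chi)\le w-e+c$. Let $n$ be the value asserted for $b_p$. By Theorem \ref{thm:est}(i) and Theorem \ref{thm:main}(b), it suffices to prove the following. For every finite set $S$ of finite primes containing the ramified ones, there is a cover of degree dividing $p^{n+c}$ whose local degrees on $S$ are divisible by $p^n$.

Note that $M\cap K(\mu_{p^\infty})=K$, by total tame ramification. Write $s=s_p$, and identify $B=\Gal(M/K)$ with $\Z/p^e$. Put $X=\Z/p^{w+c}$. Put $Y=0$ in the first case and $Y=\Z/p^{s+c}$ in the second. Let a generator of $\Theta=\Z/p^c$ act on $X$ as $1+p^w$ and on $Y$ as $1+p^s$. Define
\[G=(X\times Y)\rtimes\Theta,\qquad\pi(x,y,\theta)=x\bmod p^e.\]
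Then $|X||Y|=p^{n+e}$ and $|\ker\pi|=p^{n+c}$. Since $\Theta$ acts by scalars $\equiv1\pmod p$, the order of $(x,y,\theta)$ is at least that of $(x,y)$.

\emph{Local lifts.} For $\pp\in S$ of norm $q$, we lift $\chi|_{G_{K_\pp}}$ to $G$ as follows.

If $\pp$ ramifies, choose the generators in (T) with $\chi(\tau)=1$ and $\chi(\sigma)=0$. Send $\tau\mapsto(1,0,0)$ and $\sigma\mapsto(0,1,\theta)$, where $\theta$ acts on $X$ as $q$. The image has order at least $p^{n+e}$.

If $\pp$ is unramified with Frobenius $g$, choose $x\in X$ above $g$ of order $p^{w+c-e}|g|$. There are three cases.
\begin{itemize}
\item If $Y=0$, take the unramified lift that sends Frobenius to $x$.
\item If $Y\ne0$ and $\pp\mid p$, add to that unramified lift a totally ramified character onto $Y$.
\item If $Y\ne0$ and $\pp\nmid p$, send $\tau\mapsto(0,1,0)$ and $\sigma\mapsto(x,0,\theta)$, where $\theta$ acts on $Y$ as $q$.
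\end{itemize}
The image has order at least $|x||Y|=p^n|g|$. Thus every one of the local lifts has an image that meets $\ker\pi$ in at least $p^n$ elements. Outside $S$, local lifts exist because $\chi$ is unramified there.

\emph{A global lift.} Let $V$ be a finite $G_K$-module of $p$-power order, and put $V'=\Hom(V,\mu_{p^\infty})$. Call $V$ \emph{good} if no nonzero class in $H^1(K,V')$ is trivial at almost all primes.

For good $V$, Poitou--Tate duality shows that $H^2(K,V)\to\prod_\pp H^2(K_\pp,V)$ is injective and that $H^1(K,V)\to\prod_{\pp\in S}H^1(K_\pp,V)$ is surjective \cite[\S\S8.6, 9.2]{NSW}. So a locally solvable embedding problem with good kernel has a solution, not necessarily surjective, that is conjugate to prescribed local solutions at $S$.

A cyclic $V$ is good. Indeed, $V'$ is then split by a cyclic extension. A class that is trivial almost everywhere is inflated from this extension, and it is detected at an inert prime.

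We lift $\chi$ first to $G/Y$ and then to $G$. The second step is a split problem with cyclic kernel $Y$. In the first step the kernel is $V=p^eX\times\Theta$, which is abelian because $c<e$. It remains to show that this $V$ is good. There is an exact sequence
\[0\to\mu_{p^c}\to V'\to\mu_{p^{w+c-e}}\to0,\]
which splits over $M$. Let $\partial$ denote its connecting map.

Let $\xi\in H^1(K,V')$ be trivial almost everywhere. Its image in $H^1(K,\mu_{p^{w+c-e}})$ vanishes, so $\xi$ comes from some $\xi_0\in H^1(K,\mu_{p^c})$. Over $M$, the class $\xi_0$ is trivial almost everywhere, by the splitting, and hence trivial. So $\xi_0\in H^1(B,\mu_{p^c}(M))$. This group is zero if $\mu_p\not\subset K$.

If $\mu_{p^e}\subset K$, the group is $\Hom(B,\mu_{p^c})$. Choose $\pp$ inert in $M$ with $\xi_\pp=0$ and $\mu_{p^\infty}(K_\pp)=\mu_{p^\infty}(K)$. Then $\xi_0$ agrees at $\pp$ with $\partial\zeta$ for some $\zeta\in\mu_{p^{w+c-e}}(K)$. The difference $\xi_0-\partial\zeta$ lies in $\Hom(B,\mu_{p^c})$ and vanishes at an inert prime, so it is zero. Hence $\xi=0$.

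The resulting homomorphism $G_K\to G$ cuts out the required cover.
\end{proof}

For example, let $F=\Q((x))$, and let $M$ be the subfield of degree $9$ of $\Q(\mu_{19})$. For $t=1,3,9$ the bound $b_3$ equals $0,1,\infty$. The fiber contains noncrossed products of index $27$, but $\Mat_3(D)$ is a crossed product for every $D$ of that index. At index $81$ this fails for infinitely many $D$, while $\Mat_9(D)$ is always a crossed product.

\subsection{The gap is necessary}

\begin{prop}\label{prop:gap}
For every $t>1$ there are a number field $K$, a fiber over $K((x))$, and distinct primes $p_1,p_2$ with the following properties.
\begin{enumerate}
\item[(i)] $\Mat_t(D)$ is a crossed product for every $D$ in the fiber of index $p_1|\chi|$ or $p_2|\chi|$.
\item[(ii)] $\Mat_t(D)$ is not a crossed product for some $D$ in the fiber of index $p_1p_2|\chi|$.
\end{enumerate}
\end{prop}

\begin{proof}
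Choose distinct primes $p_1,p_2\equiv1\pmod t$, and put $m=p_1p_2$. Let $W\subseteq(\Z/m)^\times$ be the product of the subgroups of order $t$ in the two factors. Let $K$ be its fixed field in $\Q(\mu_m)$.

Choose a prime $\ell\equiv1\pmod m$ with $\ell\not\equiv1\pmod{p_i^2}$ for $i=1,2$. Let $M$ be the compositum of $K$ with the subfield of degree $m$ of $\Q(\mu_\ell)$, and let $\chi$ be a character with $K(\chi)=M$. The primes of $K$ above $\ell$ have norm $\ell$ and are totally ramified in $M$. Hence $h_{p_i}(\chi)=0$ and $M\cap K(\mu_m)=K$.

(i) Let $p=p_i$. For each finite prime $\pp$, some element of $K_\pp^\times$ is not a $p$-th power in $M_\pp(\mu_p)$. If $\mu_p\subset K_\pp$, this holds because $M_\pp/K_\pp$ is cyclic while $K_\pp^\times/K_\pp^{\times p}$ is not. Otherwise a uniformizer will do, since its $p$-th root generates a non-Galois extension.

By weak approximation there is $y\in K$ such that the cover $M(\mu_p,\sqrt[p]{y})$ has local degree divisible by $p$ on any given finite set of finite primes. The degree of this cover divides $tp$, so Proposition \ref{prop:crit} gives (i).

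(ii) Choose a finite prime $\qq\nmid tm$ that splits completely in $M(\mu_{tm})$. For each $u\in W$ choose a prime $\pp_u\nmid tm$, inert in $M$, with norm $\equiv u\pmod m$. Let $\alpha$ have local index $m$ at $\qq$ and $m^2$ at each $\pp_u$. Balance each invariant at a new prime with the same Frobenius, so that $\ind\alpha^M=m$.

Suppose that a cover $L$ of degree $tm$ splits $\alpha$. The decomposition group at $\qq$ is abelian by (T), so $\Gal(L/M)$ has a cyclic subgroup $P$ of order $m$. Its index $t$ is smaller than both $p_i$. By Sylow's theorem, the two Sylow subgroups of $P$ are normal in $\Gal(L/M)$, and hence in $\Gal(L/K)$.

A Sylow $p_i$-subgroup of $\Gal(L/K)$ has order $p_i^2$. It is not cyclic, by \eqref{eq:descent} and $h_{p_i}(\chi)=0$. A decomposition group at $\pp_u$ contains such a subgroup, so its inertia group has order divisible by $p_i$. This inertia group lies in $\Gal(L/M)$, and therefore contains $P$. Frobenius acts on $P$ as multiplication by $u$.

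Thus the image of $\Gal(L/K)$ in $\operatorname{Aut}P$ contains $W$, and $t^2$ divides $[L:K]=tm^2$. This is impossible, since $t>1$ is prime to $m$.
\end{proof}

By (i), any bounds satisfying the conclusion of Theorem \ref{thm:main}(b) for all $m$, with $k=|\chi|$, would have $b_{p_1},b_{p_2}\ge1$. By (ii), they would then violate Theorem \ref{thm:main}(a). So $t=1$ is the only matrix size for which the theorem of \cite{HNS} holds unchanged in every fiber.

\end{document}
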